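\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{thm}{Theorem}
\newtheorem*{cla}{Claim}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\al}{{\alpha}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ree}{Re}
\DeclareMathOperator{\imm}{Im}

\title[Slow diffeomorphisms of the torus]
{A short construction of slow diffeomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Growth sequences, skew products, Baire category, gliding hump}

\begin{document}
\begin{abstract}
We give a short proof of Borichev's theorem that the derivatives of the
iterates of a real analytic area-preserving diffeomorphism of the torus
can be unbounded and yet grow as slowly as one likes. The proof also
gives the sharp constant.
\end{abstract}
\maketitle

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$. The
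distortion produced by its iterates is measured by the growth sequence
$$
\Gamma_n(f)=\max_{z\in M}\,\max\bigl(\|d_zf^n\|,\|d_zf^{-n}\|\bigr),
\qquad n\in\N=\{1,2,\dots\},
$$
where $\|\cdot\|$ is the operator norm. A smooth change of coordinates or
of the metric alters this sequence by at most a bounded factor. In what
follows, $M$ is the torus $\T^2=\R^2/\Z^2$ with its standard flat metric.

The question of how slowly an unbounded growth sequence can grow goes back
to D'Ambra and Gromov \cite[7.10.C]{AG}. On the interval there is an
obstruction: the series $\sum 1/\Gamma_n(f)$ converges for each increasing
diffeomorphism other than the identity (see Polterovich and Sodin
\cite{PS}). On the torus, Polterovich \cite[Theorem~1.3]{P} realized every
rate $n^\beta$, $0<\beta<1$, up to a logarithmic factor, by real analytic
area-preserving maps. Borichev \cite{B} then showed that for every positive
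increasing unbounded function $\phi(x)=o(x)$ there is such a map with
$$
\Gamma_n(f)\le\phi(n),\qquad
\limsup_{n\to\infty}\frac{\Gamma_n(f)}{\phi(n)}>0.
$$

The purpose of this note is to simplify the proof of Borichev's theorem.
The argument below gives a little more: $\phi$ need not be monotone, and
the upper limit equals $1$.

\begin{thm}
Suppose that the positive numbers $\phi(n)$, $n\in\N$, satisfy
$\phi(n)\to\infty$ and $\liminf_{n\to\infty}\phi(n)/n=0$. Then there is a
real analytic diffeomorphism $f$ of\/ $\T^2$ which preserves area and for
which
$$
\begin{gathered}
\Gamma_n(f)\le\phi(n)\quad\text{whenever }\phi(n)>1,\\
\limsup_{n\to\infty}\frac{\Gamma_n(f)}{\phi(n)}=1.
\end{gathered}
$$
\end{thm}

The proviso $\phi(n)>1$ corresponds to the normalization $\phi(1)\ge2$
made in \cite{B}. It cannot be dropped: if $\Gamma_n(f)\le1$ for some $n$,
then $f^n$ is an isometry, and the growth sequence is bounded.

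We keep the skew products of \cite{P} and the sparse trigonometric series
of \cite{B}. In \cite{B}, the rotation number is constructed along with
the series, by an induction which carries three inequalities over nested
intervals and rests on two-sided estimates of exponential sums. Here the
rotation number is fixed in advance by Baire's theorem, and each harmonic
is scaled so that its contribution just touches the prescribed bound.
After that, the induction carries a single inequality, and the lower bound
follows from the upper one by the triangle inequality.

Both tools are classical. A similar use of Baire's theorem, for growth
sequences on the circle, appears in Watanabe \cite[Section~4, Remark]{W}.
Our induction is a gliding hump argument; for this method with prescribed
rates, see Dickmeis and Nessel \cite{DN}. Related lower bounds for sums
of analytic functions over rotations are in \cite{KLM}, and slow
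diffeomorphisms of other manifolds are derived from Borichev's
construction in \cite{F}. No result of these papers is used below.

\begin{proof}[Proof of the Theorem]
Only finitely many values $\phi(n)$ are at most $1$. Replace them by $2$,
and put $\psi=\phi-1$. Then $\min\psi>0$, $\psi(n)\to\infty$, and
$\liminf\psi(n)/n=0$.

Following \cite{P} and \cite{B}, we look for $f$ in the form
$$
f(x,y)=(x+\al,\,y+F(x)),
$$
where $\al\in\R$ and $F\colon\R\to\R$ is real analytic with period $1$.
Any such map is a real analytic diffeomorphism of $\T^2$ and preserves
area. Put
$$
W_n(x)=\sum_{j=0}^{n-1}F'(x+j\al),\qquad w_n=\max_x|W_n(x)|.
$$
The differentials of $f^n$ and $f^{-n}$ at $(x,y)$ are the matrices
$\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$ with
$s=W_n(x)$ and $s=-W_n(x-n\al)$, respectively. Hence
$w_n\le\Gamma_n(f)\le1+w_n$, and it is enough to achieve
\begin{equation}
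w_n\le\psi(n)\quad(n\in\N),\qquad
\limsup_{n\to\infty}\frac{w_n}{\psi(n)}=1.
\label{goal}
\end{equation}

We need only three facts about the continuous functions
$$
D_n(t)=\Bigl|\sum_{j=0}^{n-1}e^{2\pi ijt}\Bigr|.
$$
They satisfy $D_n(t)\le n$; equality holds for $t\in\Z$; and for each
$t\notin\Z$ the sequence $D_n(t)$ is bounded, by $2/|1-e^{2\pi it}|$.

\begin{cla}
There exist $\al\in\R$, an infinite set $\Lambda\subset\N$, and numbers
$0<r_q<e^{-q}$, $q\in\Lambda$, such that each of the sequences
$$
b_q(n)=r_qD_n(q\al),\qquad q\in\Lambda,
$$
is bounded and satisfies $b_q(n)\le\psi(n)$ for all $n$, with equality
for at least one $n$.
\end{cla}

\begin{proof}
For $m\in\N$, consider the open set
$$
U_m=\bigcup_{q\ge m}\ \bigcup_{n\ge1}\
\bigl\{\al\in\R:\ D_n(q\al)>e^q\psi(n)\bigr\}.
$$
It contains every rational number $\al$. Indeed, take $q\ge m$ with
$q\al\in\Z$; then $D_n(q\al)=n$, which exceeds $e^q\psi(n)$ for some $n$.
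Thus each $U_m$ is dense, and by Baire's theorem there is an irrational
$\al$ lying in all of them.

For every $q\in\N$ the sequence $D_n(q\al)$ is now bounded, so that
$D_n(q\al)/\psi(n)\to0$ as $n\to\infty$. Since $D_1=1$, this ratio attains
a positive maximum, and we define $r_q$ by
$$
\frac1{r_q}=\max_{n\ge1}\frac{D_n(q\al)}{\psi(n)}.
$$
By the choice of $\al$, the set $\Lambda=\{q:r_q<e^{-q}\}$ is infinite.
\end{proof}

Put $c_k=k/(k+1)$. We select $q_1<q_2<\cdots$ in $\Lambda$ so that for
every $k$,
\begin{equation}
T_k(n):=\sum_{l=1}^{k}c_l\,b_{q_l}(n)<\psi(n),\qquad n\in\N.
\label{ind}
\end{equation}
This holds for $T_0=0$; suppose that it holds for $T_{k-1}$. Since
$T_{k-1}$ is bounded, there is $N$ such that $T_{k-1}(n)<(1-c_k)\psi(n)$
for $n>N$. For these $n$, inequality \eqref{ind} is true with any
$q_k\in\Lambda$, because $b_{q_k}\le\psi$. For the finitely many $n\le N$,
it is true once $q_k$ is large enough, because $T_{k-1}(n)<\psi(n)$ and
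$b_{q_k}(n)\le Ne^{-q_k}$. So $q_k$ can be chosen.

Finally, let
$$
F(x)=\sum_{k\ge1}\frac{c_kr_{q_k}}{2\pi q_k}\,\sin 2\pi q_kx.
$$
As $r_{q_k}<e^{-q_k}$, the series converges locally uniformly in the strip
$|\imm x|<1/(2\pi)$. Hence $F$ is real analytic, and
$$
W_n(x)=\sum_{k\ge1}c_kr_{q_k}
\ree\Bigl(e^{2\pi iq_kx}\sum_{j=0}^{n-1}e^{2\pi ijq_k\al}\Bigr).
$$
The supremum norm on $\R$ of the $k$-th term is exactly $c_kb_{q_k}(n)$,
and by \eqref{ind} these norms add up to at most $\psi(n)$. Therefore
$w_n\le\psi(n)$.

For the lower bound, take $n_k$ with $b_{q_k}(n_k)=\psi(n_k)$. Then
$n_k\to\infty$, since $n_ke^{-q_k}\ge b_{q_k}(n_k)\ge\min\psi$. For
$n=n_k$, the $k$-th term has norm $c_k\psi(n_k)$, so the norms of all the
other terms add up to at most $(1-c_k)\psi(n_k)$. Consequently,
$$
w_{n_k}\ge(2c_k-1)\,\psi(n_k).
$$
Since $c_k\to1$, this gives \eqref{goal} and completes the proof.
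\end{proof}

\end{document}
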